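\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Exact Conditions for Identifying Peer Effects\\ with Unobserved Effort and Isolated Students}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent When effort is unobserved and some students name no friends, a peer effects model needs two fixed effects per school. Houndetoungan, Kouame and Vlassopoulos identify and estimate this model under three hypotheses: covariates have a social effect, two students are at distance three, and friends-of-friends instruments satisfy a rank condition. We replace these hypotheses with a necessary and sufficient condition. With unrestricted fixed effects, distance three is neither necessary nor sufficient, whereas distance four is enough. Friends-of-friends instruments of every order can be irrelevant in an identified model. We give a fixed list of instruments that is relevant whenever the model is identified, and we attain the smallest worst-case variance among instrumental variable estimators. Under homoskedasticity, we also characterize the networks on which the hypothesis about covariates can be dropped.
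\end{abstract}

\section{Introduction}

Students influence one another through effort, but data usually record grades. Houndetoungan, Kouame and Vlassopoulos (2024), henceforth HKV, show that the distinction matters when some students are isolated. A school shock to grades and a school shock to preferences then act differently, so isolated and non-isolated students need separate intercepts in each school. Their main result (their Proposition 1) gives identification and an asymptotically normal instrumental variable (IV) estimator under three hypotheses. The first is $\lambda\beta+\gamma\neq0$, where $\lambda$ is the peer effect and $\beta,\gamma$ are the own and contextual effects. The second is that two students are at distance three. The third is a high-level rank assumption on the instruments.

In this paper, we determine exactly when the model is identified. Let $G$ be the interaction matrix, $\iota$ the vector of ones, and $Q$ the projection that removes $\iota$, $G\iota$ and $G^2\iota$. For $\lambda\ne0$, the parameters are identified if and only if $\lambda\beta+\gamma\ne0$ and $Q$, $QG$, $QG^2$ are linearly independent (Proposition \ref{p:main}). Three directions must be removed although there are only two fixed effects, because the preference shock spreads through the network in a way that depends on $\lambda$. The independence condition holds whenever two students are at distance four, and a five-student example shows that four cannot be replaced by three. It also holds in many networks with no distance above two.

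We then remove the rank assumption. This requires new instruments: on the network that HKV use as an illustration, the model is identified and yet all the usual instruments can be irrelevant. Adding instruments built with the transpose of $G$ makes the rank condition a consequence of identification. A second step attains the smallest possible worst-case IV variance (Proposition \ref{p:iv}). For schools of arbitrary number and size, we give a finite-sample error bound and a lower bound of the same order (Proposition \ref{p:rate}).

Finally, we turn to the hypothesis $\lambda\beta+\gamma\ne0$. Under the homoskedasticity that HKV impose to estimate variances, we find the exact network condition under which every parameter value is identified (Proposition \ref{p:var}). A small configuration around two isolated students is enough. In undirected networks, distance four is again the threshold.

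\paragraph{Related Literature}\mbox{}

\noindent Bramoull\'e, Djebbari and Fortin (2009) resolve the reflection problem of Manski (1993) through linear independence of powers of $G$. Their analysis of fixed effects, from which the distance-three criterion comes, excludes isolated students. Kwok (2019) develops a spectral approach, and Ishikawa (2025) treats samples of different networks. Martellosio (2022) gives a necessary and sufficient rank condition for \emph{generic} identification in network autoregressions, counting the fixed effects among the parameters. Our condition covers every value of the fixed effects, including those that depend on covariates. That group effects can themselves generate instruments, through centrality, is an idea of Liu and Lee (2010). It reappears in Proposition \ref{p:re}.

The usual instruments are due to Kelejian and Prucha (1998), and optimal instruments to Chamberlain (1987) and, for spatial models, Lee (2003). Wang and Jadbabaie (2025) and Canen and Chadha (2026) study when the usual instruments are weak, and the latter adapt the test of Anderson and Rubin (1949). Hayes and Levin (2024) prove a minimax lower bound for a model with randomized covariates and a single intercept. Our upper and lower bounds are conditional on the design and allow arbitrary fixed effects.

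Identification from variances goes back to Graham (2008) and, for networks, Rose (2017); see also Martellosio (2022). Lee (2007) combines linear and quadratic moments. The difficulty in our setting is that each student has two correlated shocks, only one of which passes through the network.

\section{The Structural Model}

We use the model of HKV and omit the school index. A school has $n$ students with an $n\times K$ matrix of characteristics $X$. If student $i$ names $n_i$ other students as friends, then $G_{ij}=1/n_i$ for each friend $j$, and $G_{ij}=0$ otherwise. A student who names nobody is \emph{isolated}, and may still be named by others. The \emph{distance} from $i$ to $l$ is the least $k$ with $(G^k)_{il}>0$. The network is \emph{undirected} if all nominations are mutual.

The vector of grade point averages (GPA) is $y=\alpha\iota+e+\eta$, where $e$ is effort. With $x_i'$ and $g_i$ the $i$-th rows of $X$ and $G$, student $i$ maximizes
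\[
(c+x_i'\beta+g_iX\gamma+\varepsilon_i)\,y_i-e_i^2/2+\lambda e_i\,g_ie .
\]
The school effects $\alpha$ and $c$ shift GPA and preferences, respectively. Write
\[
B=[X,GX],\quad \theta=(\beta',\gamma')',\quad \psi=(\lambda,\theta')',\quad \pi=\lambda\beta+\gamma,\quad W=I-\lambda G .
\]
The first-order conditions are $We=c\iota+B\theta+\varepsilon$.

\begin{assumption}\label{a:1}
$|\lambda|<1$.
\end{assumption}

\noindent Then $M=W^{-1}$ exists, and the unique equilibrium gives
\begin{equation}\label{e:y}
y=\alpha\iota+cM\iota+MB\theta+Mv,\qquad v=W\eta+\varepsilon .
\end{equation}

\section{The Econometric Model and Identification Strategy}

\subsection{Reduced-Form Equation for GPA}

Let $R=[Gy,B]$. Multiplying \eqref{e:y} by $W$ gives
\begin{equation}\label{e:rf}
y=\kappa+R\psi+v,\qquad \kappa=\alpha W\iota+c\iota .
\end{equation}
Let $J$ and $Q$ be the orthogonal projections onto the orthogonal complements of
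\[
\cK_2=\spn(\iota,G\iota)\qquad\text{and}\qquad \cK_3=\spn(\iota,G\iota,G^2\iota).
\]
The matrix $J$ is the transformation of HKV, which demeans isolated and non-isolated students separately. The matrix $Q$ also partials out, within each school, the share of a student's friends who are not isolated. Note that $Q=QJ$ and $QG=QGJ$.

Although $J\kappa=0$, the regressor $JGy$ still contains the term $cJGM\iota$. To remove this term as well, set $Q_\lambda=Q$ if $\lambda\ne0$ and $Q_0=J$. Since $WGy=G(\kappa+B\theta+v)$ and $Q_\lambda G\kappa=0$,
\begin{equation}\label{e:key}
Q_\lambda WR=T+[Q_\lambda Gv,\ 0],\qquad T=Q_\lambda[GB\theta,\ WB].
\end{equation}
No fixed effect appears on the right-hand side.

\subsection{Identification and Estimation}

Fix the law of $(G,X)$, and let $\cG$ be the set of networks that have positive probability.

\begin{assumption}\label{a:2}
$\E(\eta\mid G,X)=\E(\varepsilon\mid G,X)=0$. The effects $\alpha,c$ have finite conditional means and are otherwise unrestricted.
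\end{assumption}

\begin{assumption}\label{a:3}
Given any $G\in\cG$, the law of $X$ is not concentrated on an affine hyperplane of $\mathbb R^{n\times K}$.
\end{assumption}

\noindent Assumption \ref{a:3} formalizes the separate variation in students' characteristics that HKV use in their proof. It allows discrete and correlated covariates.

A \emph{structure} is a parameter value together with a conditional law of $(\alpha,c,\eta,\varepsilon)$ satisfying the maintained assumptions. Two structures are \emph{equivalent} if they give the same law of $(y,G,X)$. A value $\psi$ is \emph{identified} if no structure with that value is equivalent to a structure with another value. Matrices that depend on $G$ are \emph{linearly independent on $\cG$} if no nontrivial combination with constant coefficients vanishes for every $G\in\cG$.

\paragraph{\normalfont\textit{Identification of $\psi$}}\mbox{}

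\noindent We begin with an illustration of what can go wrong at distance three.

\begin{example}\label{x:1}
Student 1 names only 3, student 2 names only 4, students 3 and 4 each name $\{1,2,5\}$, and student 5 is isolated. The distance from 1 to 4 is three. Take one covariate $x$, and let $m_1=(x_1+x_2+x_5)/3$ and $m_2=(x_3+x_4)/3$. Then
\[
G\iota=(1,1,1,1,0)',\quad G^2\iota=(1,1,\tfrac23,\tfrac23,0)',\quad G^2x=(m_1,m_1,m_2,m_2,0)'.
\]
The vector $\mu=Gx+3(m_2-m_1)G\iota$ satisfies $G\mu=(3m_2-2m_1)G\iota$. Hence $W\mu=Gx+kG\iota$ with $k=3(m_2-m_1)-\lambda(3m_2-2m_1)$. For \emph{every} $\lambda\ne0$, the choice $(\beta,\gamma)=(0,1)$, $c=-\alpha=k/\lambda$ and $\varepsilon=0$ therefore gives the same outcome $y=\mu+\eta$. The peer effect is not identified, although $\pi=1$.
\end{example}

The example does not contradict Proposition 1 of HKV, whose rank assumption fails here. It shows that their distance argument relies on holding $c$ fixed while covariates vary. The exact condition is as follows.

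\begin{proposition}\label{p:main}
Under Assumptions \ref{a:1}--\ref{a:3}, $\psi$ is identified if and only if $\pi\neq0$ and $Q_\lambda$, $Q_\lambda G$, $Q_\lambda G^2$ are linearly independent on $\cG$. Otherwise, for every $\tilde\lambda\in(-1,1)\setminus\{0,\lambda\}$, some structure with parameter $\psi$ is equivalent to one with peer effect $\tilde\lambda$.
\end{proposition}

\noindent The network condition is the nonsingularity of a $3\times3$ Gram matrix. It can often be read off a single school.

\begin{proposition}\label{p:graph}
The network condition of Proposition \ref{p:main} holds for every $\lambda$ if some $G\in\cG$ has one of the following properties.
\begin{enumerate}
\item[(i)] Two students are at distance four.
\item[(ii)] The vectors $\iota,G\iota,G^2\iota,G^3\iota$ are linearly independent.
\item[(iii)] The network is undirected, with at least one link and at least two isolated students, and the non-isolated students form neither a complete bipartite graph nor a complete multipartite graph with equal parts.
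\end{enumerate}
If $\cG$ consists of one of the graphs excluded in (iii), together with isolated students, the condition fails.
\end{proposition}

\noindent By Example \ref{x:1}, distance four is best possible in (i). The exceptions in (iii) include complete graphs; the others are familiar from the study of graphs with three normalized Laplacian eigenvalues (van Dam and Omidi, 2011).

We can also settle the case in which $c$ does not respond to covariates.

\begin{proposition}\label{p:re}
Under Assumptions \ref{a:1}--\ref{a:3}, consider a structure with $\E(c\mid G,X)=\bar c(G)$. It is equivalent to no structure with another value of $\psi$ if and only if at least one of the following holds:
\begin{enumerate}
\item[(a)] $\pi\ne0$ and $J,JG,JG^2$ are linearly independent on $\cG$;
\item[(b)] $\lambda\,\bar c(G)\,JG^2\iota\ne0$ for some $G\in\cG$.
\end{enumerate}
Distance three implies the linear independence in (a).
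\end{proposition}

\noindent Part (a) contains the distance criterion of HKV. Part (b) places no restriction on $\pi$. It uses variation in the share of friends who are isolated.

\paragraph{\normalfont\textit{Estimation of $\psi$}}\mbox{}

\noindent Identification does not make the usual instruments relevant.

\begin{example}\label{x:2}
Take the path $1\to2\to3\to4$ of Figure 1 in HKV, with one covariate $x\sim N(0,I)$, $\lambda\in(0,1)$ and $\pi\ne0$. By Proposition \ref{p:graph}(ii), $\psi$ is identified. Since $GM\iota=(1+\lambda+\lambda^2,1+\lambda,1,0)'$, the first entry of $q=JGM\iota$ is positive. As $G'$ shifts entries down, the vectors $(G')^kq$, $0\le k\le3$, form a basis. If $c=u'x$, then
\[
\E[(JG^kx)'Gy]=u'(G')^kq+b_k,
\]
where $b_k$ does not depend on $u$. Some $u$ makes all four expressions zero. Since $G^4=0$, every instrument $JG^kx$, $k\ge0$, is then orthogonal to $Gy$.
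\end{example}

Equation \eqref{e:key} suggests a remedy. The matrix $W'T$ is a valid instrument, and $\E[(W'T)'R]=\E(T'T)$ is a Gram matrix, so no cancellation can occur. Although $W'T$ depends on $\psi$, its columns are always linear combinations of the observed columns of
\begin{equation}\label{e:Z}
Z=[JH,\ QH,\ G'QH],\qquad H=[X,GX,G^2X].
\end{equation}
We have $Z=JZ$, and the first block consists of the instruments of HKV. Let $\hat\psi$ be the two-stage least squares (2SLS) estimator of \eqref{e:rf} with instruments $Z$.

\begin{assumption}\label{a:4}
We observe $S$ independent and identically distributed schools of bounded size, and $(X,\alpha,c,\eta,\varepsilon)$ has finite fourth moments.
\end{assumption}

\noindent Let $\Omega=\E(vv'\mid G,X)$ and $\Xi=(QW\Omega W'Q)^+$, where $+$ denotes the Moore--Penrose inverse.

\begin{proposition}\label{p:iv}
Suppose Assumptions \ref{a:1}--\ref{a:4} hold and $\psi$ is identified.
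\begin{enumerate}
\item[(i)] Whatever the fixed effects, $\E(Z'R)$ has full column rank, $\hat\psi$ is consistent, and $\sqrt S(\hat\psi-\psi)$ is asymptotically normal with mean zero.
\item[(ii)] Suppose also that $\lambda\ne0$ and that $\Omega$ is positive definite and depends only on $G$. Let $\hat\psi^*$ be the IV estimator with instrument $W'\Xi T$, evaluated at $\hat\psi$ and at a consistent estimator of $J\Omega J$. Whatever the fixed effects,
\[
\sqrt S(\hat\psi^*-\psi)\overset{d}{\to}N(0,V^*),\qquad V^*=\{\E(T'\Xi T)\}^{-1}.
\]
\item[(iii)] In the setting of (ii), fix a vector $\nu$ and $\epsilon>0$. There is a fixed effect $c$, linear in $X$ given $G$, under which every IV estimator of $\nu'\psi$ has asymptotic variance at least $\nu'V^*\nu-\epsilon$. The instruments may be any square-integrable functions $\tilde Z=J\tilde Z$ of $(G,X)$ satisfying the rank condition, chosen with knowledge of $c$.
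\end{enumerate}
\end{proposition}

\noindent A consistent estimator of $J\Omega J$ always exists in (ii): average the outer products of the residuals $J(y-R\hat\psi)$ over schools with the same network.

\paragraph{\normalfont\textit{Schools of arbitrary size}}\mbox{}

\noindent We now drop Assumptions \ref{a:3} and \ref{a:4} and condition on the networks and covariates. Stack the schools, so that $G$, $J$ and $Q$ are block diagonal; a single school is allowed. Let $\|\cdot\|$ denote the Euclidean or spectral norm, $P_A$ the projection onto the columns of a matrix $A$, and $P=P_Z-P_{JB}$. The 2SLS estimator of the peer effect is $\hat\lambda=(Gy)'Py/\|PGy\|^2$, defined arbitrarily if $PGy=0$. Its precision is governed by
\[
\cI=\min_b\|Q_\lambda(GB\theta-WBb)\|^2 .
\]

\begin{proposition}\label{p:rate}
Let $|\lambda|<1$ and $\|G\|\le g$. Allow all fixed effects and all shocks with mean zero and $\Omega\preceq\sigma^2I$. In limits, $K$, $g$ and $\sigma$ stay fixed.
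\begin{enumerate}
\item[(i)] If $\cI>0$, then for every $t>0$,
\[
\Pr(|\hat\lambda-\lambda|>t)\le\frac{\sigma^2}{\cI}\Big(4g^2+\frac{28K(1+g)^2}{t^2}\Big).
\]
\item[(ii)] Fix $\tau\in(0,1)$, and consider the hypothesis that the peer effect is $\tilde\lambda\in(-1,1)\setminus\{0,\lambda\}$. Put $\tilde W=I-\tilde\lambda G$. The test that rejects when $\|P\tilde Wy\|^2>7K\sigma^2/\tau$ has level $\tau$, and its worst-case power at $\psi$ tends to one if $(\lambda-\tilde\lambda)^2\cI\to\infty$. Conversely, if $\|W^{-1}\|,\|\tilde W^{-1}\|\le m$, every test of level $\tau$ has worst-case power at $\psi$ at most
\[
\Phi\big(\Phi^{-1}(\tau)+(1+g)m^2|\lambda-\tilde\lambda|\sqrt{\cI}/\sigma\big),
\]
where $\Phi$ is the standard normal distribution function.
\item[(iii)] Suppose that $\cI\to\infty$, that the fixed effects are nonrandom, and that the pairs $(\eta_i,\varepsilon_i)$ are independent with bounded fourth moments. Suppose that $\|M\|$, $\|\Omega^{-1}\|$ and the column sums of $G$ are bounded and that $JB$ has full column rank. Let $F=P_Z\E R$, and suppose that the largest diagonal entry of $P_F$ tends to zero. Then
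\[
V^{-1/2}(\hat\psi-\psi)\overset{d}{\to}N(0,I),\qquad V=(F'F)^{-1}F'\Omega F(F'F)^{-1}.
\]
\end{enumerate}
\end{proposition}

\noindent Thus 2SLS has error of order $\cI^{-1/2}$ when $\cI\to\infty$. With bounded multipliers, no valid test reliably detects differences of smaller order for all fixed effects. The proof also gives $\cI\ge\frac13\|\pi\|^2\,\mathrm{eig}_{\min}(H'QH)$, and this eigenvalue can be computed before outcomes are observed.

\subsection{Identification without Contextual Variation}

By Proposition \ref{p:main}, the case $\pi=0$ requires a further assumption. We use the restrictions on $\lambda$ and the shocks in Assumption 4 of HKV, with independence weakened to zero correlation.

\begin{assumption}\label{a:5}
$\lambda\ne0$. Given $(G,X)$, the pairs $(\eta_i,\varepsilon_i)$ are uncorrelated across students and have a constant covariance matrix $\Theta$ with positive diagonal.
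\end{assumption}

For a symmetric polynomial $p(\xi,\zeta)=\sum_{j,k=0}^2p_{jk}\xi^j\zeta^k$, write $p[G]=\sum p_{jk}G^j(G')^k$. With $\ell(\xi)=1-\lambda\xi$, Assumption \ref{a:5} gives $\Omega=\omega[G]$, where
\begin{equation}\label{e:om}
\omega(\xi,\zeta)=\Theta_{11}\ell(\xi)\ell(\zeta)+\Theta_{12}\{\ell(\xi)+\ell(\zeta)\}+\Theta_{22}.
\end{equation}
Let $\cN$ be the space of such polynomials $p$ with $Qp[G]Q=0$ for all $G\in\cG$. It is the kernel of a linear system in six unknowns.

\medskip
\noindent\textbf{Condition V.} There are no $p\in\cN$ and real $a,\tilde a$ with $|a|,|\tilde a|>1$ such that
\[
p(a,a)>0,\qquad p(a,\tilde a)=0,\qquad p(\tilde a,\tilde a)<0 .
\]

In particular, Condition V holds if $\cN=\{0\}$. For estimation, let $u=y-R\psi$ and use the moments
\begin{equation}\label{e:mom}
Z'u\qquad\text{and}\qquad u'Cu-\tr(C\omega[G]),
\end{equation}
where $C$ ranges over $(G')^iQG^j(G')^kQG^l$ and $JG^i(G')^lJ$, with $i,l\in\{0,1\}$ and $j,k\in\{0,1,2\}$. The generalized method of moments (GMM) estimator uses any fixed positive definite weight. It minimizes over a compact set of admissible values with the true value in its interior.

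\begin{proposition}\label{p:var}
Under Assumptions \ref{a:1}--\ref{a:3} and \ref{a:5}, every value of $(\psi,\Theta)$ is identified if and only if Condition V holds. In that case, under Assumption \ref{a:4}, the GMM estimator of $(\psi,\Theta)$ is consistent and $\sqrt S$-asymptotically normal.
\end{proposition}

\noindent This result needs neither $\pi\neq0$ nor the high-level likelihood assumption behind Proposition 2 of HKV. The necessity part uses fixed effects that are correlated with the shocks, as Assumption \ref{a:2} permits. Its shocks are Gaussian and independent across students, so assuming independence would not weaken the condition.

\begin{proposition}\label{p:vargraph}
Condition V holds if some $G\in\cG$ has one of the following properties.
\begin{enumerate}
\item[(i)] There are two isolated students such that each is the only friend of some student, and each is a friend's friend of some student for whom the other is not.
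\item[(ii)] The network is undirected and two students are at distance four.
\end{enumerate}
It fails if $\cG$ consists of the undirected six-cycle, or of a directed path of any length.
\end{proposition}

\noindent Distance four is therefore best possible in (ii), and no condition on distance alone suffices in directed networks.

\section{Conclusion}

We have given necessary and sufficient conditions for identifying peer effects on unobserved effort, both from conditional means and from the first two moments. In each case an explicit estimator is asymptotically normal whenever the condition holds, with no separate rank assumption. For applied work, the main change is to add $QH$ and $G'QH$ to the instruments. Our exact variance bound and our estimator based on second moments concern many bounded schools; we have not extended them to a single growing network.

\appendix
\section{Appendix: Proofs}

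A tilde marks an object evaluated at a second parameter value. We write $\delta_i$ for the $i$-th unit vector and $X_k$ for the $k$-th column of $X$. Define
\[
d=\tilde WB\theta-WB\tilde\theta=\sum_{k=1}^Kf_k(G)X_k,\qquad
f_k(\xi)=\tilde\ell(\xi)(\beta_k+\gamma_k\xi)-\ell(\xi)(\tilde\beta_k+\tilde\gamma_k\xi).
\]
The vectors $W\tilde W\iota$, $\tilde W\iota$ and $W\iota$ lie in $\ker Q_\lambda$. By \eqref{e:y}, the observable vector $Q_\lambda W\tilde Wy$ therefore equals
\begin{equation}\label{e:two}
Q_\lambda\tilde W(B\theta+v)\ \text{ under }\psi,\qquad Q_\lambda W(B\tilde\theta+\tilde v)\ \text{ under }\tilde\psi .
\end{equation}

\subsection{Two Lemmas}

\begin{lemma}\label{l:fe}
Let $\tilde\lambda\notin\{0,\lambda\}$. For each $G$ and each vector $\Delta$, there are $\alpha,c,\tilde c$, linear in $\Delta$, with
$\alpha\iota+cM\iota-\tilde c\tilde M\iota+\Delta=M\tilde MQ_\lambda W\tilde W\Delta$.
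\end{lemma}

\begin{proof}
The polynomials $\ell\tilde\ell,\tilde\ell,\ell$ span those of degree at most two if $\lambda\ne0$, and those of degree at most one if $\lambda=0$. So $W\tilde W\iota,\tilde W\iota,W\iota$ span $\ker Q_\lambda$. Write $-(I-Q_\lambda)W\tilde W\Delta=\alpha W\tilde W\iota+c\tilde W\iota-\tilde cW\iota$ and multiply by $M\tilde M$.
\end{proof}

\begin{lemma}\label{l:poly}
Let $\Pi$ be $J$ or $Q$, and consider the equations $\Pi f_k(G)=0$ for all $k$ and all $G\in\cG$. If $\pi\ne0$ and $\Pi,\Pi G,\Pi G^2$ are linearly independent on $\cG$, they imply $\tilde\psi=\psi$. Otherwise they have a solution $\tilde\theta$ for every $\tilde\lambda$.
\end{lemma}

\begin{proof}
Under independence, each $f_k$ is zero. Comparing coefficients gives, in turn, $\tilde\beta=\beta$, $\tilde\pi=\pi$ and $\tilde\lambda\gamma=\lambda\tilde\gamma$. Adding $\lambda\tilde\lambda\beta$ to the last equality gives $\tilde\lambda\pi=\lambda\pi$. If $\pi\ne0$, then $\tilde\lambda=\lambda$ and $\tilde\gamma=\gamma$.

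If $\pi=0$, the choice $\tilde\beta=\beta$, $\tilde\gamma=-\tilde\lambda\beta$ makes every $f_k$ zero. Under dependence, let $f\ne0$ have least degree among the polynomials with $\Pi f(G)=0$ on $\cG$, so that $\deg f\le2$. Since $W$ can be cancelled on the right, $f$ is coprime to $\ell$. Hence $\ell$ is invertible modulo $f$. Every residue class has a representative of degree at most one, so we can choose $\tilde\beta_k+\tilde\gamma_k\xi$ such that $f$ divides $f_k$. Then $\Pi f_k(G)=0$.
\end{proof}

\subsection{Proof of Proposition \ref{p:main}}

If two structures are equivalent, conditional means in \eqref{e:two} give $Q_\lambda d=0$ almost surely. By Assumption \ref{a:3}, $Q_\lambda f_k(G)=0$ for all $k$ and $G\in\cG$. Lemma \ref{l:poly} gives sufficiency.

If the condition fails, fix $\tilde\lambda\notin\{0,\lambda\}$. Lemma \ref{l:poly} gives $\tilde\theta$ with $Q_\lambda d=0$. Apply Lemma \ref{l:fe} to $\Delta=MB\theta-\tilde MB\tilde\theta$, for which $W\tilde W\Delta=d$. We obtain fixed effects, linear in $X$ given $G$, with
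\[
\alpha\iota+cM\iota+MB\theta=\tilde c\tilde M\iota+\tilde MB\tilde\theta .
\]
For any admissible shocks $(\eta,\varepsilon)$, set $\tilde\alpha=0$, $\tilde\eta=\eta$ and $\tilde\varepsilon=\tilde WM\varepsilon$. The two structures give the same $y$. \qed

\subsection{Proof of Proposition \ref{p:graph}}

We use the following fact. If $f$ is monic of degree $k$, then $f(G)\delta_l$ is positive at students whose distance to $l$ is $k$, and zero at students farther away.

Since $Q=QJ$, it suffices to prove independence for $Q$. Suppose that $Qf(G)=0$ for some $f\ne0$ of degree at most two. After rescaling and multiplying by a power of $\xi$, we may take $f$ monic and quadratic. The range of $f(G)$ lies in $\cK_3$.

(i) Let some student be at distance four to $l$, and put $u=f(G)\delta_l$. The vectors $u,Gu,G^2u$ lie in the range of $f(G)$. Evaluation at distances $0,2,3,4$ along a shortest path shows that $\delta_l,u,Gu,G^2u$ are linearly independent. Thus $u,Gu,G^2u$ form a basis of $\cK_3$, and $\delta_l\notin\cK_3$. In particular $G\iota\ne\iota$, so some student is isolated.

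At any isolated $i$, the vectors $Gu$ and $G^2u$ vanish. Since $\iota\in\cK_3$, we must have $u_i\ne0$. But $u_i=f(0)\mathbf 1\{i=l\}$. So $l$ is the only isolated student, and $\delta_l=\iota-G\iota\in\cK_3$, a contradiction.

(ii) The inclusion $f(G)G\iota\in\cK_3$ gives $G^3\iota\in\cK_3$, a contradiction.

(iii) Here $G^2\iota=G\iota$, so $Q=J$. For isolated $i\ne j$, we have $0=(\delta_i-\delta_j)'f(G)=f(0)(\delta_i-\delta_j)'$. Hence $f=\xi(\xi-q)$ for some $q$.

Restrict all matrices to the $N$ non-isolated students, so that $f(G)$ maps into the constants. Let $A$ be the adjacency matrix, $D=\diag(n_i)$, and $\phi$ the unit vector proportional to $D^{1/2}\iota$. The symmetric matrix $L=D^{1/2}GD^{-1/2}$ fixes $\phi$, and $f(L)$ vanishes on $\phi^\perp$. Its eigenvalues on $\phi^\perp$ are thus $0$ or $q$, and $\tr L=0$ gives $q<0$. Therefore $\phi\phi'-L\succeq0$, that is,
\[
D\iota\iota'D/(\iota'D\iota)-A\succeq0 .
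\]
For unlinked $i\ne j$, the vector $u=\delta_i/n_i-\delta_j/n_j$ satisfies $\iota'Du=0$ and $u'Au=0$. It lies in the kernel of this semidefinite matrix, so $Au=0$. Unlinked students thus have the same friends, and the graph is complete multipartite, with parts of sizes $N_1,\dots,N_k$.

On vectors that are constant on parts, $G$ acts as the invertible $k\times k$ matrix
\[
\bar G=\diag\big(1/(N-N_j)\big)(\iota\iota'-I)\diag(N_j).
\]
Since $f(\bar G)$ has rank at most one, so do $\bar G-qI$ and $\iota\iota'-I-q\diag((N-N_j)/N_j)$. The off-diagonal entries of the last matrix equal one. If $k\ge3$, its diagonal entries must also equal one, so the $N_j$ are equal. The graph is therefore one of those excluded.

Conversely, on an excluded graph with $k$ parts, $G$ is diagonalizable, the eigenvalue $1$ is simple, and the others are $0$ or $-1/(k-1)$. So $f=\xi(\xi+1/(k-1))$ satisfies $Jf(G)=0$, with or without isolated students. \qed

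\subsection{Proof of Proposition \ref{p:re}}

Let $\mu=\E(y\mid G,X)$. An equivalent structure with parameter $\tilde\psi$ requires $J(\tilde W\mu-B\tilde\theta)=0$ almost surely. If $\tilde\lambda\ne0$, this is also sufficient: write $\tilde W\mu-B\tilde\theta=\tilde\alpha\tilde W\iota+\tilde c\iota$, and take $\tilde\eta=y-\mu$ and $\tilde\varepsilon=0$. Now
\[
J(\tilde W\mu-B\tilde\theta)=(\lambda-\tilde\lambda)\,\bar c(G)JGM\iota+\sum_kJf_k(G)MX_k .
\]
By Assumption \ref{a:3}, this vanishes if and only if the first term and all the $Jf_k(G)$ vanish on $\cG$.

The vector $GM\iota$ is zero at isolated students, so $JGM\iota=0$ if and only if $GM\iota$ is a multiple of $G\iota$. Multiplying by $W$ shows that this is equivalent to $\lambda G^2\iota\in\spn(G\iota)$, that is, to $\lambda JG^2\iota=0$.

Under (a), Lemma \ref{l:poly} gives $\tilde\psi=\psi$. Under (b), we get $\tilde\lambda=\lambda$, and then $(\beta_k-\tilde\beta_k)J+(\gamma_k-\tilde\gamma_k)JG=0$. Applying this matrix to $G\iota$ gives $\tilde\gamma=\gamma$, and $J\ne0$ gives $\tilde\beta=\beta$. If both conditions fail, the first term is always zero, and Lemma \ref{l:poly} provides a solution for every $\tilde\lambda$.

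Finally, if $Jf(G)=0$ with $f$ monic and quadratic, then $f(G)\delta_l$ is constant on non-isolated students. It cannot be positive at distance two and zero at distance three. \qed

\subsection{Proof of Proposition \ref{p:iv}}

(i) Suppose that $Th=0$ almost surely, where $h=(t,b_1',b_2')'$. By Assumption \ref{a:3} and Proposition \ref{p:main}, the polynomials $t\xi(\beta_k+\gamma_k\xi)+\ell(\xi)(b_{1k}+b_{2k}\xi)$ are zero. Thus $b_1=0$, $b_2=-t\beta$ and $t\pi=0$, so $h=0$. Hence $\E(T'T)$ is positive definite.

There is a constant matrix $\Lambda$ with $W'T=Z\Lambda$, and \eqref{e:key} gives $\Lambda'\E(Z'R)=\E(T'T)$. So $\E(Z'R)$ has full column rank. Delete the columns of $Z$ that are almost surely constant combinations of earlier columns. This leaves 2SLS unchanged and makes $\E(Z'Z)$ nonsingular. Since $Z'(y-R\psi)=Z'v$ has mean zero and finite variance, the law of large numbers and the central limit theorem give the result.

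(ii) The matrix $\Xi$ is positive definite on the range of $Q$ and satisfies $\Xi=Q\Xi Q$. So $V^*$ exists, and $Z^*=W'\Xi T$ satisfies
\[
\E(Z^{*\prime}R)=\E(Z^{*\prime}\Omega Z^*)=\E(T'\Xi T).
\]
Both $Z^*$ and its estimate are orthogonal to $\cK_2$. For each of the finitely many $G\in\cG$, their entries are linear in $X$, and the estimated coefficients are consistent. Moreover, $S^{-1/2}\sum_s\mathbf 1\{G_s=G\}\operatorname{vec}(X_s)v_s'=O_p(1)$. Estimating the instrument therefore changes $S^{-1/2}\sum_sZ_s^{*\prime}v_s$ and $S^{-1}\sum_sZ_s^{*\prime}R_s$ by $o_p(1)$, and the limit follows.

(iii) We may assume $\nu\ne0$. Fix $h=(t,b')'$ with $t\ne0$, and let $u=\Omega W'\Xi Th$. Then $QWu=Th=QW(tGMB\theta+Bb)$, so
\[
u-tGMB\theta-Bb\in\ker(QW)=\spn(\iota,G\iota,GM\iota).
\]
For $c$ a function of $(G,X)$, we have $J\E(R\mid G,X)h=J(tcGM\iota+tGMB\theta+Bb)$. We can thus choose $c$, linear in $X$ given $G$, to make this equal to $Ju$.

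Any IV estimator is asymptotically equivalent to a just-identified one with $\E(\tilde Z'R)=I$, whose variance is $\tilde V=\E(\tilde Z'\Omega\tilde Z)$. By Cauchy--Schwarz,
\[
(\nu'h)^2=\{\E[(\tilde Z\nu)'u]\}^2\le\nu'\tilde V\nu\cdot\E(u'\Omega^{-1}u)=\nu'\tilde V\nu\cdot h'(V^*)^{-1}h .
\]
Take $h$ close enough to $V^*\nu$. \qed

\subsection{Proof of Proposition \ref{p:rate}}

Let $b$ attain the minimum defining $\cI$, and put $r=Q_\lambda(GB\theta-WBb)$. Then $r=Q_\lambda H(h_0',h_1',h_2')'$ with $\lambda^2h_0+\lambda h_1+h_2=\pi$. The coefficient vector has squared norm at least $\|\pi\|^2/3$, which gives the lower bound on $\cI$ stated after the proposition.

(i) We have $P\kappa=0$, $PB=0$ and $\operatorname{rank}P\le7K$. Hence
\[
|\hat\lambda-\lambda|\le\|Pv\|/\|PGy\|,\qquad \E\|Pv\|^2\le7K\sigma^2 .
\]
The vector $z=W'r$ lies in the column space of $Z$, and the normal equations give $z'JB=r'WB=0$. So $Pz=z$. Also $\|z\|\le(1+g)\sqrt{\cI}$, and \eqref{e:key} gives $z'Gy=\cI+r'Gv$. The variance of $r'Gv$ is at most $g^2\sigma^2\cI$. By Chebyshev's inequality, outside an event of probability at most $4g^2\sigma^2/\cI$,
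\begin{equation}\label{e:fs}
\|PGy\|\ge\frac{|z'Gy|}{\|z\|}\ge\frac{\sqrt{\cI}}{2(1+g)} .
\end{equation}
Markov's inequality for $\|Pv\|^2$ completes the proof.

(ii) Under the null hypothesis, $P\tilde Wy=P\tilde v$, so Markov's inequality gives the level. Under $\psi$, $P\tilde Wy=(\lambda-\tilde\lambda)PGy+Pv$. Since $(\lambda-\tilde\lambda)^2\cI\to\infty$ implies $\cI\to\infty$, inequality \eqref{e:fs} gives the power.

For the converse, set $\tilde\theta=\theta+(\lambda-\tilde\lambda)b$, so that $Q_\lambda d=(\lambda-\tilde\lambda)r$. Apply Lemma \ref{l:fe} in each school to $\Delta=M\tilde Md$. This gives nonrandom fixed effects under which the two means of $y$ differ by $(\lambda-\tilde\lambda)M\tilde Mr$. The norm of this vector is at most $m^2|\lambda-\tilde\lambda|\sqrt{\cI}$. In both structures take $\varepsilon=0$ and $\eta\sim N(0,\sigma^2(1+g)^{-2}I)$, which respects the bound on $\Omega$. The Neyman--Pearson lemma for two Gaussian laws with the same covariance gives the claim.

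(iii) Let $\Gamma=F'F$. Since $z'\E(Gy)=\cI$, we have $\|P\E(Gy)\|^2\ge\cI/(1+g)^2$. So $\Gamma$ is invertible and $(\Gamma^{-1})_{11}=\|P\E(Gy)\|^{-2}\to0$. Put $U=F\Gamma^{-1/2}$ and $\hat U=P_ZR\Gamma^{-1/2}$. As $P_Z$ has rank at most $9K$, both $\|P_Zv\|$ and $\|P_ZGMv\|$ are $O_p(1)$. Therefore $\|\hat U-U\|=\|P_ZGMv\|(\Gamma^{-1})_{11}^{1/2}=o_p(1)$, and
\[
\Gamma^{1/2}(\hat\psi-\psi)=(\hat U'\hat U)^{-1}\hat U'P_Zv=U'v+o_p(1).
\]
For any sequence of unit vectors $\nu$, the unit vector $u=U\nu$ satisfies $\max_i|u_i|\to0$, because $UU'=P_F$. The entries of $W'u$ also tend to zero uniformly, by the bound on column sums. Lyapunov's theorem thus applies to $u'v=(W'u)'\eta+u'\varepsilon$. The eigenvalues of $U'\Omega U$ are bounded and bounded away from zero, and $V=\Gamma^{-1/2}U'\Omega U\Gamma^{-1/2}$. The Cram\'er--Wold device concludes the proof. \qed

\subsection{Proof of Proposition \ref{p:var}}

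Call a symmetric polynomial \emph{bilinear} if it has degree at most one in each variable. Let $w=\ell(\xi)\ell(\zeta)$ and $a=1/\lambda$, and define $\tilde w$ and $\tilde a$ likewise. For bilinear $\chi$, we have $(w\chi)[G]=W\chi[G]W'$. Every bilinear polynomial has a unique expansion of the form \eqref{e:om}, in which $\Theta_{22}$ is its value at $(a,a)$. If $a\ne\tilde a$, the polynomial $p=\tilde w\omega-w\tilde\omega$ satisfies
\begin{equation}\label{e:sign}
p(a,a)=(1-a/\tilde a)^2\Theta_{22},\quad p(a,\tilde a)=0,\quad p(\tilde a,\tilde a)=-(1-\tilde a/a)^2\tilde\Theta_{22}.
\end{equation}
Under Condition V and Assumption \ref{a:5}, the inclusion $\tilde w\omega-w\tilde\omega\in\cN$ therefore forces $\tilde\lambda=\lambda$.

\paragraph{Step 1:} We show that under Condition V, a bilinear $\chi$ with $J\chi[G]J=0$ on $\cG$ is zero. Otherwise, pick distinct $a,\tilde a>1$ to the right of all real roots of $\chi(\xi,\xi)$, and form the corresponding $w,\tilde w$. Since $Q=QJ$ and $QG=QGJ$, the polynomials $\pm(\tilde w-w)\chi$ belong to $\cN$. One of them violates Condition V.

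Applying this to $\chi=(b_1+b_2\xi)(b_1+b_2\zeta)$ shows that $J$ and $JG$ are linearly independent on $\cG$. By Assumption \ref{a:3}, $JBb=0$ almost surely then implies $b=0$.

\paragraph{Step 2:} We prove sufficiency. For two equivalent structures, the conditional covariances in \eqref{e:two} agree. This says that $\tilde w\omega-w\tilde\omega\in\cN$, so $\tilde\lambda=\lambda$. The vector $JWy$ has conditional mean $JB\theta$ and conditional covariance $J\omega[G]J$. Step 1 gives $\tilde\theta=\theta$ and $\tilde\Theta=\Theta$.

\paragraph{Step 3:} We prove necessity. Let $p,a,\tilde a$ violate Condition V, and put $\lambda=1/a$ and $\tilde\lambda=1/\tilde a$. Consider the map $(\omega,\tilde\omega)\mapsto\tilde w\omega-w\tilde\omega$ on the six-dimensional space of pairs of bilinear polynomials. As $w$ and $\tilde w$ are coprime, its kernel is spanned by $(w,\tilde w)$. Its image is therefore the whole five-dimensional space of symmetric polynomials, of degree at most two in each variable, that vanish at $(a,\tilde a)$.

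Write $p=\tilde w\omega-w\tilde\omega$. By \eqref{e:sign}, $\Theta_{22}$ and $\tilde\Theta_{22}$ are positive. Adding a large multiple of $(w,\tilde w)$ makes $\Theta$ and $\tilde\Theta$ positive definite and leaves $p$ unchanged.

Take $\theta=\tilde\theta=0$ and Gaussian shocks with these covariances. Given $(G,X)$, the vectors $Q\tilde Wv$ and $QW\tilde v$ have the same law, because $p\in\cN$. Couple the shocks so that the two vectors are equal, by first drawing their common value and then drawing each set of shocks from its conditional law. Then $\Delta=Mv-\tilde M\tilde v$ satisfies $QW\tilde W\Delta=0$. Lemma \ref{l:fe} gives fixed effects under which the two outcomes coincide.

\paragraph{Step 4:} We show that under Condition V the expected moments vanish only at the true value $(\psi,\Theta)$. They vanish there because $Z'\kappa=0$ and $C\kappa=C'\kappa=0$.

Suppose that they vanish at $(\tilde\psi,\tilde\Theta)$. The residual $\tilde u=y-R\tilde\psi$ satisfies $QW\tilde u=Qd+Q\tilde Wv$. The instrument $W'Qd$ is a constant combination of the columns of $Z$, and it gives $\E\|Qd\|^2=0$. Next let $p=\tilde w\omega-w\tilde\omega$. The matrix $C=W'Qp[G]QW$ is a constant combination of those in \eqref{e:mom}, and its expected moment is $\E\tr\{(Qp[G]Q)^2\}$. Hence $p\in\cN$ and $\tilde\lambda=\lambda$. The instruments $JB$ now give $\tilde\theta=\theta$, and $C=J(\omega-\tilde\omega)[G]J$ gives $\tilde\omega=\omega$, both by Step 1.

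\paragraph{Step 5:} We show that the Jacobian has full column rank. Consider a direction in which the derivative of all expected moments vanishes at the true value. Let $t$, $b$ and $\chi$ be the corresponding derivatives of $\lambda$, $\theta$ and $\omega$. Put
\[
p=t\{\xi\ell(\zeta)+\ell(\xi)\zeta\}\,\omega+w\chi .
\]
We have $QWu=QWv$. By \eqref{e:key}, the derivative of $u$, premultiplied by $QW$, is $-T(t,b')'-tQGv$. Hence the expected moment with $C=W'Qp[G]QW$ has derivative $-\E\tr\{(Qp[G]Q)^2\}$, and $p\in\cN$.

Now $p(a,a)=0$, and both partial derivatives of $p$ at $(a,a)$ equal $-t\Theta_{22}$. If $t\ne0$, the implicit function theorem gives $p(a+\epsilon,a_\epsilon)=0$ with $a_\epsilon=a-\epsilon+o(\epsilon)$. For small $\epsilon\neq0$, the numbers $p(a+\epsilon,a+\epsilon)$ and $p(a_\epsilon,a_\epsilon)$ have opposite signs, which violates Condition V. So $t=0$. The instruments $JB$ and the matrix $C=J\chi[G]J$ then give $b=0$ and $\chi=0$ by Step 1, so the direction is zero.

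The moments are polynomials in the parameters, and their coefficients are square integrable by Assumption \ref{a:4}. For such moments and i.i.d.\ data, a unique interior zero in a compact set and a Jacobian of full column rank imply consistency and asymptotic normality of GMM (Newey and McFadden, 1994, Theorems 2.6 and 3.4). \qed

\subsection{Proof of Proposition \ref{p:vargraph}}

(i) Let $l_1,l_2$ be the isolated students, and let $l_j$ be the only friend of $k_j$. Put $z=\delta_{l_1}-\delta_{l_2}$ and $u=\delta_{k_1}-\delta_{k_2}$. Then $G'z=0$ and $G'u=z$. Both vectors sum to zero, so $Qz=z$ and $Qu=u$.

We claim that $Qz,QGz,QG^2z$ are linearly independent. Suppose that $Q(b_0+b_1G+b_2G^2)z=0$. Inner products with $z$ and $u$ give $b_0=b_1=0$. The vector $G^2z$ vanishes at $l_1$ and $k_1$, and by hypothesis it has entries of both signs. An element of $\cK_3$ that vanishes at $l_1$ and $k_1$ is a multiple of the nonnegative vector $G^2\iota$. So $G^2z\notin\cK_3$ and $b_2=0$.

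For $p\in\cN$, the equation $Qp[G]z=0$ now gives $p_{j0}=0$ for all $j$. The equation $Qp[G]u=0$ then gives $p_{j1}=0$ for all $j$. By symmetry $p=p_{22}\xi^2\zeta^2$, which does not change sign.

(ii) Here $Q=J$. The matrix $G'$ is diagonalizable with eigenvalues in $[-1,1]$, and it preserves the range of $J$. If it had at most three distinct eigenvalues on that range, some monic cubic $f$ would satisfy $Jf(G)=0$. Then $f(G)\delta_l$ would be constant on non-isolated students, although for a suitable $l$ it is positive at distance three and zero at distance four.

So there are four distinct eigenvalues $\mu_j$ with unit eigenvectors $u_j$ in the range of $J$. For $p\in\cN$, we get $p(\mu_j,\mu_j)=u_j'p[G]u_j=0$. Thus $p(\xi,\xi)$ is a constant multiple of $\prod_{j=1}^4(\xi-\mu_j)$, which is positive for $|\xi|>1$. Condition V follows.

For the six-cycle, $G$ is symmetric with eigenvalues $\pm\frac12$ and $-1$ on $\iota^\perp$. Any symmetric $p$ with $p(\xi,\xi)=(3-\xi)(\xi+1)(\xi^2-\frac14)$ therefore lies in $\cN$. Adding a multiple of $(\xi-\zeta)^2$ achieves $p(2,4)=0$, so Condition V fails at $(a,\tilde a)=(2,4)$.

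For the directed path $1\to\dots\to n$, we have $I-GG'=\delta_n\delta_n'$ and $J\delta_n=0$. Hence $\chi=1-\xi\zeta$ satisfies $J\chi[G]J=0$, and Condition V fails by Step 1 of the preceding proof. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Anderson, T. W. and H. Rubin (1949): ``Estimation of the parameters of a single equation in a complete system of stochastic equations,'' \emph{Annals of Mathematical Statistics}, 20, 46--63.
\item Bramoull\'e, Y., H. Djebbari, and B. Fortin (2009): ``Identification of peer effects through social networks,'' \emph{Journal of Econometrics}, 150, 41--55.
\item Canen, N. and S. Chadha (2026): ``Empirical challenges with peers-of-peers instruments in the linear-in-means model,'' arXiv:2602.24215.
\item Chamberlain, G. (1987): ``Asymptotic efficiency in estimation with conditional moment restrictions,'' \emph{Journal of Econometrics}, 34, 305--334.
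\item Graham, B. S. (2008): ``Identifying social interactions through conditional variance restrictions,'' \emph{Econometrica}, 76, 643--660.
\item Hayes, A. and K. Levin (2024): ``Minimax rates for the linear-in-means model reveal an identifiability-estimability gap,'' arXiv:2410.10772.
\item Houndetoungan, A., C. Kouame, and M. Vlassopoulos (2024): ``Identifying peer effects in networks with unobserved effort and isolated students,'' arXiv:2405.06850.
\item Ishikawa, R. (2025): ``Identification of social effects through variations in network structures,'' WINPEC Working Paper E2509, Waseda University.
\item Kelejian, H. H. and I. R. Prucha (1998): ``A generalized spatial two-stage least squares procedure for estimating a spatial autoregressive model with autoregressive disturbances,'' \emph{Journal of Real Estate Finance and Economics}, 17, 99--121.
\item Kwok, H. H. (2019): ``Identification and estimation of linear social interaction models,'' \emph{Journal of Econometrics}, 210, 434--458.
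\item Lee, L.-F. (2003): ``Best spatial two-stage least squares estimators for a spatial autoregressive model with autoregressive disturbances,'' \emph{Econometric Reviews}, 22, 307--335.
\item Lee, L.-F. (2007): ``GMM and 2SLS estimation of mixed regressive, spatial autoregressive models,'' \emph{Journal of Econometrics}, 137, 489--514.
\item Liu, X. and L.-F. Lee (2010): ``GMM estimation of social interaction models with centrality,'' \emph{Journal of Econometrics}, 159, 99--115.
\item Manski, C. F. (1993): ``Identification of endogenous social effects: The reflection problem,'' \emph{Review of Economic Studies}, 60, 531--542.
\item Martellosio, F. (2022): ``Non-identifiability in network autoregressions,'' arXiv:2011.11084.
\item Newey, W. K. and D. McFadden (1994): ``Large sample estimation and hypothesis testing,'' in \emph{Handbook of Econometrics}, vol. 4, 2111--2245.
\item van Dam, E. R. and G. R. Omidi (2011): ``Graphs whose normalized Laplacian has three eigenvalues,'' \emph{Linear Algebra and its Applications}, 435, 2560--2569.
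\item Wang, W. W. and A. Jadbabaie (2025): ``Weak identification in peer effects estimation,'' arXiv:2508.04897.
\end{list}

\end{document}
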